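# Phase retrieval for the Morlet wavelet transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every complex-valued $f\in L^2(\mathbb R)$ is determined, up to a constant phase, by the modulus of its Morlet wavelet transform at positive scales. No bandlimiting, smoothness or decay is assumed. For real signals any unbounded set of scales suffices, for example the dyadic scales. The same is true for complex signals in every dimension if all orientations are used.

## 1. The problem and the results

Fix $\sigma>0$. The Morlet wavelet is
$$\psi(t)=(e^{i\sigma t}-e^{-\sigma^2/2})\,e^{-t^2/2}.$$
Write $\hat f(\xi)=\int f(t)e^{-it\xi}dt$. Up to a nonzero factor depending only on $a$, the wavelet transform of $f\in L^2(\mathbb R)$ is
$$Wf(b,a)=\int\hat f(\xi)\,m(a\xi)\,e^{ib\xi}\,d\xi,\qquad m(\xi)=e^{-\xi^2/2}(e^{\sigma\xi}-1),$$
where $b\in\mathbb R$ and $a>0$. The phase retrieval problem asks whether $|Wf|$ determines $f$ up to a constant phase.

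### Previous results

- Mallat and Waldspurger [8] proved uniqueness for Cauchy wavelets and signals with only positive frequencies. Waldspurger [10] conjectured well-posedness for generic wavelet families.
- For certain real wavelets, real signals are determined up to sign [2, 3]. A real wavelet cannot distinguish $f$ from $\bar f$.
- For the Morlet wavelet, Alaifari, Bartolucci and Wellershoff [1] proved uniqueness for *real bandlimited* signals.
- Liu, Ning, Wu and Zhang [7] treated complex *bandlimited* signals by adding a *second wavelet*. They left open "whether Morlet wavelet transform magnitudes alone can achieve phase retrieval". Both [1] and [7] allow sampling in $b$.
- Führ [5] recently gave the first uniqueness theorem on the whole complex space $L^2$. He proved that suitable wavelets *exist* for every irreducibly admissible dilation group. In dimension one, his theorem uses all scales $a\in\mathbb R\setminus\{0\}$, negative as well as positive.

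### New results

**Theorem 1.** Let $f,g\in L^2(\mathbb R)$ be complex-valued. If $|Wf|=|Wg|$ on a subset of $\mathbb R\times(0,\infty)$ of positive measure, then $f=\lambda g$ for some $|\lambda|=1$.

This answers the question of [7] without any restriction on the signals. Positive scales give a reducible representation, which lies outside the setting of [5].

For $f\in L^2(\mathbb R^d)$ and an orientation $\theta\in S^{d-1}$, put
$$W_\theta f(b,a)=\int\hat f(\xi)\,e^{-a^2|\xi|^2/2}(e^{\sigma a\theta\cdot\xi}-1)\,e^{ib\cdot\xi}\,d\xi .$$

**Theorem 2.** Let $A\subset(0,\infty)$ be any unbounded set.

1. If $f,g\in L^2(\mathbb R^d)$ and $|W_\theta f(\cdot,a)|=|W_\theta g(\cdot,a)|$ for all $\theta\in S^{d-1}$ and $a\in A$, then $f=\lambda g$ for some $|\lambda|=1$.
2. If $f,g\in L^2(\mathbb R)$ are real-valued and $|Wf(\cdot,a)|=|Wg(\cdot,a)|$ for all $a\in A$, then $f=\pm g$.

Section 8 deduces that reconstruction is continuous. We do not claim Lipschitz stability, and we do not decide whether discrete positive scales alone suffice for complex signals.

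### Method

Our argument resembles the scheme that Rathmair [9] used for stability of short-time Fourier phase retrieval. He views $|F|^2$ as the diagonal of $F\otimes\bar F$ (the lifting of [4]), extends the data off the diagonal, and glues local relative phases by a Poincaré inequality.

His estimates exclude Gaussian windows. Here the extension comes from analytic continuation, or from a maximum principle on Fourier slices (§4). The gluing is done along chains of translates in §3, and by a Poincaré argument for $\log|F|$ in §6.

The reflection in two lines in §3 follows an idea of [8]. The small-scale expansion in §7 refines one in [1]. Scaling limits of subharmonic functions are a classical tool, associated with Azarin and Hörmander.

## 2. Lifting

Let $\Omega=\mathbb C\times\{a:|\arg a|<\pi/4\}$. For $\varphi\in L^2(\mathbb R)$ and $\gamma\in\mathbb R$, define holomorphic functions on $\Omega$ by
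$$U^\gamma_\varphi(s,a)=\int\varphi(\xi)e^{(s+\gamma a)\xi-a^2\xi^2/2}d\xi,\qquad F^\gamma_\varphi=U^\gamma_\varphi-U_\varphi^{\gamma-\sigma}.$$
If $\varphi\neq0$, then $F^\gamma_\varphi\not\equiv0$. Put
$$L_\gamma=\partial_a+a\partial_s^2-\gamma\partial_s,\qquad (SH)(s,a)=H(s-\sigma a,a).$$
Since $L_\gamma U^\gamma_\varphi=0$ and $U_\varphi^{\gamma-\sigma}=SU_\varphi^\gamma$, the function $F=F^\gamma_\varphi$ satisfies
$$L_{\gamma-\sigma}F=\sigma\,\partial_sU^\gamma_\varphi,\tag{1}$$
$$L_\gamma F=S\,L_{\gamma-\sigma}F.\tag{2}$$

Write $\varphi^\dagger(\xi)=\overline{\varphi(-\xi)}$. Then
$$Wf(b,a)=F^\sigma_{\hat f}(ib,a),\qquad \overline{Wf(b,a)}=-F^0_{\hat f^\dagger}(ib,a).$$
By analytic continuation, the hypothesis of Theorem 1 gives
$$F^\sigma_{\hat f}F^0_{\hat f^\dagger}=F^\sigma_{\hat g}F^0_{\hat g^\dagger}\quad\text{on }\Omega.$$
In particular, $|Wf|=|Wg|$ everywhere.

Theorem 1 is immediate if $f$ and $g$ are linearly dependent. **In §§4–7 we assume that they are independent and derive a contradiction.**

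Let $X=\operatorname{span}\{\hat f,\hat g\}$ and $X^\dagger=\{\varphi^\dagger:\varphi\in X\}$. Let $p\mapsto\tilde p$ be the complex-linear isomorphism $X\to X^\dagger$ that sends $\hat f$ to $\hat g^\dagger$ and $\hat g$ to $\hat f^\dagger$. By bilinearity,
$$F^\sigma_p\,F^0_{\tilde q}=F^\sigma_q\,F^0_{\tilde p}\qquad(p,q\in X).\tag{3}$$

## 3. Proof of Theorem 2

We may assume $f,g\ne0$. Fix $\theta$ and $a\in A$, and put $\tau=\sigma a\theta$. For $s\in\mathbb C^d$ let
$$U_\varphi(s)=\int\varphi(\xi)e^{s\cdot\xi-a^2|\xi|^2/2}d\xi,\qquad F_\varphi(s)=U_\varphi(s+\tau)-U_\varphi(s).$$
Replacing $\theta$ by $-\theta$ replaces $F_\varphi(s)$ by $-F_\varphi(s-\tau)$. As in §2, the data for $\theta$ and for $-\theta$ therefore give
$$F_{\hat f}(s)F_{\hat f^\dagger}(s-\tau)=F_{\hat g}(s)F_{\hat g^\dagger}(s-\tau),$$
$$F_{\hat f}(s-\tau)F_{\hat f^\dagger}(s)=F_{\hat g}(s-\tau)F_{\hat g^\dagger}(s).$$
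Replace $s$ by $s-\tau$ in the second identity and compare with the first. This shows that the meromorphic function $F_{\hat f}/F_{\hat g}$ has period $2\tau$. Hence
$$F_{\hat f}(s)F_{\hat g}(s+2k\tau)=F_{\hat g}(s)F_{\hat f}(s+2k\tau)\qquad(k\in\mathbb Z).\tag{4}$$

Let $\zeta$ be a Lebesgue point of $\varphi$, and let $s=a^2\zeta+ay$ with $y\in\mathbb R^d$ bounded. Completing the square gives, as $a\to\infty$ and uniformly in $y$,
$$U_\varphi(s)=(2\pi)^{d/2}a^{-d}e^{|s|^2/(2a^2)}\bigl(\varphi(\zeta)+o(1)\bigr).$$
The exponential factors at $s+\tau$ and at $s$ have ratio $e^{\sigma a\theta\cdot\zeta+O(1)}$. If $\theta\cdot\zeta\neq0$, one of them dominates, so
$$F_\varphi(s)=C_a(s)\bigl(\varphi(\zeta)+o(1)\bigr),\tag{5}$$
where $C_a(s)\ne0$ does not depend on $\varphi$.

For almost every pair $(\zeta_1,\zeta_2)$, both points are Lebesgue points of $\hat f$ and $\hat g$, and $\theta=(\zeta_2-\zeta_1)/|\zeta_2-\zeta_1|$ is orthogonal to neither. Take $s=a^2\zeta_1$, and choose $k$ so that $s+2k\tau=a^2\zeta_2+ay$ with $|y|\le\sigma$. Letting $a\to\infty$ in $A$, we obtain from (4) and (5)
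$$\hat f(\zeta_1)\hat g(\zeta_2)=\hat g(\zeta_1)\hat f(\zeta_2).$$
Thus $f=\lambda g$, and equality of the moduli gives $|\lambda|=1$.

For real $f$ in dimension one we have $W_{-1}f=\overline{W_1f}$, so part 2 follows from part 1. ∎

## 4. One-sided spectra

**Proposition 3.** The space $X$ is contained in neither $L^2(0,\infty)$ nor $L^2(-\infty,0)$.

*Proof.* Suppose $X\subset L^2(0,\infty)$. Fix $\omega>0$ and consider the slice
$$K(v)=\hat f(v+\omega)\overline{\hat f(v-\omega)}-\hat g(v+\omega)\overline{\hat g(v-\omega)},$$
which lies in $L^1(\omega,\infty)$. Taking the Fourier transform of $|Wf|^2-|Wg|^2$ in $b$, at frequency $2\omega$, gives
$$\int_\omega^\infty K(v)\,e^{-a^2v^2+\sigma av}\bigl(\cosh\sigma av-\cosh\sigma a\omega\bigr)dv=0\qquad(a>0).$$
For $n\ge1$, multiply by $a^{2n-1}$, integrate over $a>0$, and expand the hyperbolic cosines. With $I_n=\int K(v)(\omega/v)^{2n}dv$, the result is
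$$\sum_{j\ge1}c_{n,j}(I_n-I_{n+j})=0,\qquad c_{n,j}=\frac{\sigma^{2j}}{(2j)!}\int_0^\infty x^{2n+2j-1}e^{-x^2+\sigma x}dx .$$
The $c_{n,j}$ are positive and summable in $j$, which justifies the interchanges.

So each $I_n$ is an average of later terms of the sequence. Since $I_n\to0$, all the $I_n$ vanish: otherwise the last index at which $|I_n|$ is maximal gives a contradiction. By the Weierstrass theorem, $K=0$.

This holds for every $\omega>0$. By Hermitian symmetry, $\hat f\otimes\overline{\hat f}=\hat g\otimes\overline{\hat g}$, which contradicts independence. The case $X\subset L^2(-\infty,0)$ is the same argument with $\sigma$ replaced by $-\sigma$. ∎

## 5. Scaling limits

We use the following standard facts [6, §3.2]. Let $v_n$ be subharmonic on a connected open set and locally uniformly bounded above.

- **Compactness.** A subsequence either tends to $h\equiv-\infty$ locally uniformly, or converges in $L^1_{\rm loc}$, together with its first derivatives, to a subharmonic function $h$.
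- **Hartogs' lemma.** In either case, if $h(z_0)<t$, then $v_n<t$ on a fixed neighbourhood of $z_0$ for all large $n$ in the subsequence.
- Subharmonic functions that agree almost everywhere agree everywhere.

We pass to subsequences without comment. This happens only finitely many times in each argument.

### Tame sequences

Let $R=R_n\to\infty$, and let $H=H_n(s,a)$ be a sequence of scalar or vector holomorphic functions on $\Omega$. We always evaluate at $s=R\zeta$ and regard the result as a function of $z=(\zeta,a)\in\Omega$.

Call $H$ *tame* if
$$v_H(z)=R^{-2}\log|H(R\zeta,a)|$$
is locally uniformly bounded above. Sums, products, derivatives and $S$-shifts of tame sequences are tame.

Let $h_H$ be the limit of $v_H$. Call $H$ *nondegenerate* if $h_H\not\equiv-\infty$, and in that case put $\nu_H=2\,\partial h_H/\partial\zeta$.

For nondegenerate $H$ and almost every $z$, we have $v_H(z)\to h_H(z)>-\infty$, and
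$$H_s/H=R(\nu_H+o(1)),\qquad H_a/H=O(R^2)\qquad(H\text{ scalar}),\tag{6}$$
$$|H(s-t\sigma a,a)|=|H(s,a)|\,e^{-t\sigma R\operatorname{Re}(a\nu_H)+o(R)}\quad\text{uniformly in }t\in[0,1].\tag{7}$$
Indeed, (6) is the convergence of gradients. For (7), integrate the gradient along the segment. The error in the exponent, divided by $R$, is at most
$$\sigma|a|\int_0^1\bigl|2\partial_\zeta v_H(\zeta-t\sigma a/R,a)-\nu_H(z)\bigr|\,dt,$$
and this tends to zero in $L^1_{\rm loc}$.

By a *quotient* we mean $B=H/D$, with $H,D$ scalar and tame and $D$ nondegenerate. For $\partial\in\{\partial_s,\partial_a\}$, almost everywhere,
$$|\partial B|\le O(R^2)|B|+O(e^{-KR^2})\quad\text{for every }K.\tag{8}$$
If $H$ is nondegenerate, this follows from (6). If $H$ is degenerate, so is $\partial H$ by Cauchy's estimates, and (8) again follows. Since $SB$ is also a quotient, (8) holds at the shifted point too.

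Call a sequence *negligible on $Z$* if, at almost every point of $Z$, it is $O(R^{-K})$ for every $K$. By (8), **derivatives of a quotient that is negligible on $Z$ are negligible on $Z$.**

If a nondegenerate tame sequence $Q$ satisfies (2), then by (6)–(8),
$$\frac{L_\gamma Q}{Q}=\frac{SQ}{Q}\;S\Bigl(\frac{L_{\gamma-\sigma}Q}{Q}\Bigr)\quad\text{is negligible on }\{\operatorname{Re}(a\nu_Q)>0\}.\tag{9}$$

We also record an identity. If $E=\tilde Q/Q$ and $k=E_s/E$, then
$$\frac{L_0\tilde Q}{\tilde Q}-\frac{L_\sigma Q}{Q}=\frac{E_a}{E}+a(k_s+k^2)+(2ak+\sigma)\frac{Q_s}{Q}.\tag{10}$$

### Three lemmas

**Lemma 4 (rigidity).** Let $P,Q$ be tame solutions of (2) with $\gamma=\sigma$, and let $\tilde P,\tilde Q$ be tame solutions with $\gamma=0$. Suppose $P\tilde Q=Q\tilde P$. Put
$$V=(QP_s-PQ_s,\;QP_a-PQ_a).$$
Assume that $Q,\tilde Q,V$ are nondegenerate, and let $\mu=\nu_V-2\nu_Q$. Then the set $Z$ on which
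$$\operatorname{Re}(a\nu)>0\quad\text{for all }\nu\in\{\nu_Q,\ \nu_{\tilde Q},\ \nu_Q+\mu,\ \nu_{\tilde Q}+\mu\}$$
has measure zero.

*Proof.* Let $M=P/Q=\tilde P/\tilde Q$ and $N=|(M_s,M_a)|=|V|/|Q|^2$. We have $L_\gamma(MQ)=ML_\gamma Q+Q\,T_\gamma M$, where
$$T_\gamma M=M_a+aM_{ss}+(2aQ_s/Q-\gamma)M_s .$$
Applying (2) to $P$ and to $Q$ gives
$$T_\sigma M=\frac{SQ}{Q}\Bigl[S(T_0M)+(SM-M)\,S\Bigl(\frac{L_0Q}{Q}\Bigr)\Bigr].$$
Almost everywhere $N\ge e^{-O(R^2)}$. So by (6) and (8), the bracket is at most $R^{O(1)}\sup_{0\le t\le1}N(s-t\sigma a,a)$. Applying (7) to $V$ and $Q$, we get
$$|T_\sigma M|\le N\exp\Bigl(-\sigma R\min\bigl\{\operatorname{Re}(a\nu_Q),\operatorname{Re}(a(\nu_Q+\mu))\bigr\}+o(R)\Bigr).$$
The same argument applies to $\tilde P,\tilde Q$ with $\gamma=0$. Hence both
$$\frac{M_a+aM_{ss}+(2aQ_s/Q-\sigma)M_s}{N}\qquad\text{and}\qquad\frac{M_a+aM_{ss}+2a(\tilde Q_s/\tilde Q)M_s}{N}$$
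are negligible on $Z$.

Apply (8) to $M_s$ in the first expression. This gives $|M_a|\le R^{O(1)}|M_s|+o(N)$, so $N\le R^{O(1)}|M_s|$ on $Z$. Subtracting the two expressions now shows that $k+\sigma/(2a)$ is negligible on $Z$, with $E$ and $k$ as in (10). Differentiating, $k_s$ and $k_a-\sigma/(2a^2)$ are negligible on $Z$.

By (9) and (10), $E_a/E+\sigma^2/(4a)$ is then negligible on $Z$. Its $s$-derivative is $k_a$, so $k_a$ is negligible as well. Thus $\sigma/(2a^2)$ is negligible on $Z$, which forces $Z$ to be null. ∎

**Lemma 5 (touching).** Let $h$ be subharmonic near $z_0$ and let $\ell$ be real affine. Suppose $h(z_0)=\ell(z_0)$ and $h\le\ell+o(|z-z_0|)$. Then the averages of $|h-\ell|/\varepsilon$ and of $|\nabla(h-\ell)|$ over the ball $B(z_0,\varepsilon)$ tend to zero as $\varepsilon\to0$.

*Proof.* The subharmonic functions $\varepsilon^{-1}(h-\ell)(z_0+\varepsilon z)$ vanish at $0$ and are at most $o(1)$ on compact sets. By the sub-mean value inequality they tend to zero in $L^1_{\rm loc}$. By compactness, so do their gradients. ∎

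In particular, $2\partial_\zeta h$ is arbitrarily close to $2\partial_\zeta\ell$ on an arbitrarily large proportion of a sufficiently small ball. We may therefore apply the lemma to finitely many functions at once.

**Lemma 6 (Laplace transforms).** Let $\rho_n\to\rho$ in total variation be finite complex measures on $[0,\infty)$, with $0\in\operatorname{supp}\rho$. Let $r_n\to\infty$. Then there is no $\delta\in(0,1)$ such that, for all large $n$,
$$\Bigl|\int e^{-wt}d\rho_n(t)\Bigr|\le e^{-\delta r_n}\quad\text{whenever }|w-r_n|\le\delta r_n.$$

*Proof.* Suppose there is such a $\delta$. Dividing by a constant, we may assume that the Laplace transforms $\Lambda_n$ satisfy $|\Lambda_n|\le1$ on $\operatorname{Re}w\ge0$. The maximum principle in the half-plane with the disc removed gives
$$\log|\Lambda_n(w)|\le-\frac{\delta r_n}{\log(3/\delta)}\log\Bigl|\frac{w+r_n}{w-r_n}\Bigr|.$$
Let $n\to\infty$. The Laplace transform of $\rho$ is then bounded by $e^{-c\operatorname{Re}w}$, where $c=2\delta/\log(3/\delta)$. By the Paley–Wiener theorem, $\operatorname{supp}\rho\subset[c,\infty)$, a contradiction. ∎

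## 6. Large scales

In this section $R=n$, and we use sequences of the form
$$H(s,a)=F^\gamma_\varphi(Rs,Ra).\tag{11}$$
Each term is $F^\gamma$ of a dilate of $\varphi$, so it satisfies (2). For $\varphi\ne0$ define the continuous function
$$\kappa_\varphi(\zeta,a)=\max_{\xi\in\operatorname{supp}\varphi}\operatorname{Re}(\zeta\xi-a^2\xi^2/2).$$

At $s=R\zeta$, the integrand in (11) is bounded by
$$2|\varphi(\xi)|\,e^{(R^2-R)\kappa_\varphi}\;e^{R(\operatorname{Re}(\zeta\xi-a^2\xi^2/2)+C|\xi|)}.$$
Hence, locally uniformly in $z$,
$$|H|\le\|\varphi\|_2\,e^{R^2\kappa_\varphi+O(R)}.\tag{12}$$
In particular $H$ is tame. The same bound holds uniformly for all functions supported in a fixed closed set, with the maximum taken over that set.

For real $x$ we have $\kappa_\varphi(x,1)=\frac12\bigl(x^2-\operatorname{dist}(x,\operatorname{supp}\varphi)^2\bigr)$. For all but countably many $x$, the point of $\operatorname{supp}\varphi$ nearest to $x$ is unique; call it $\xi_\varphi(x)$. At such an $x$, the function $\kappa_\varphi$ is differentiable at $(x,1)$, and there
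$$2\partial_\zeta\kappa_\varphi=\xi_\varphi(x),\qquad \kappa_\varphi=x\,\xi_\varphi(x)-\xi_\varphi(x)^2/2.\tag{13}$$

**Lemma 7.** Let $\varphi_n\to\varphi\ne0$ in $L^2$, and suppose
$$\operatorname{dist}(x,\operatorname{supp}\varphi_n)=\operatorname{dist}(x,\operatorname{supp}\varphi)=:r_0\quad\text{for all }n.$$
Then $H=F^\gamma_{\varphi_n}(Rs,Ra)$ satisfies $h_H(x,1)=\kappa_\varphi(x,1)$.

*Proof.* Put $\kappa=\kappa_\varphi(x,1)$. The upper bound is (12). Suppose $h_H(x,1)<\kappa$. Hartogs' lemma, Cauchy's estimates and (1) give a $\delta>0$ such that, on a fixed neighbourhood of $(x,1)$ and for large $n$,
$$\Bigl|\int\xi^j\varphi_n(\xi)e^{R^2(\zeta\xi-a^2\xi^2/2)}d\xi\Bigr|\le e^{R^2(\kappa-\delta)}\qquad(j=1,2).$$
Here $\gamma$ only shifts $\zeta$ by $\gamma a/R$, which is absorbed by shrinking the neighbourhood.

Put $\zeta=xa^2$, $w=R^2a^2$ and $t(\xi)=\frac12((\xi-x)^2-r_0^2)$. Note that $t\ge0$ on all the supports. For some $\varepsilon>0$ we get
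$$\Bigl|\int\xi^j\varphi_n(\xi)e^{-wt(\xi)}d\xi\Bigr|\le e^{-\delta R^2/2}\qquad(|w-R^2|\le\varepsilon R^2).$$

Apply Lemma 6, in the variable $w-1$, to the images under $t$ of the measures $\xi^j\varphi_ne^{-t}d\xi$. It shows that both limit measures vanish near $0$. So for some $\eta>0$ and almost every $r\in(r_0,r_0+\eta)$,
$$(x+r)^j\varphi(x+r)+(x-r)^j\varphi(x-r)=0\qquad(j=1,2).$$
Hence $\varphi(x\pm r)=0$ for almost all such $r$. This contradicts the definition of $r_0$. ∎

**Proposition 8.** There is a nonzero $p\in X$ with $\max\operatorname{supp}p=\max\operatorname{supp}\tilde p\le0$.

*Proof.* Let $\Sigma=\operatorname{supp}\hat f\cup\operatorname{supp}\hat g$. For each open rational interval meeting $\Sigma$, at most one line in $X$ vanishes on that interval. So all but countably many lines in $X$ have support $\Sigma$. The same holds for $X^\dagger$ and $-\Sigma$.

Fix $q\in X$ with $\operatorname{supp}q=\Sigma$ and $\operatorname{supp}\tilde q=-\Sigma$. Only countably many supports occur in $X\cup X^\dagger$. Therefore, outside a countable set of $x$, all the nearest points $\xi_p(x)$ and $\xi_{\tilde p}(x)$ are unique. Call such $x$ *regular*.

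For nonzero $p\in X$, let $P,Q$ be the sequences (11) for $p,q$ with $\gamma=\sigma$. Let $\tilde P,\tilde Q$ be those for $\tilde p,\tilde q$ with $\gamma=0$. By (3),
$$h_P+h_{\tilde Q}=h_Q+h_{\tilde P}.$$
Lemma 7 gives $\kappa_p+\kappa_{\tilde q}=\kappa_q+\kappa_{\tilde p}$ at every point $(x,1)$.

At regular $x$, differentiate this identity and use (13). The pairs $(\xi_p,\xi_{\tilde q})$ and $(\xi_q,\xi_{\tilde p})$ have equal sums and equal sums of squares. Hence
$$\{\xi_p(x),\xi_{\tilde q}(x)\}=\{\xi_q(x),\xi_{\tilde p}(x)\}.\tag{14}$$

By Proposition 3, both $\Sigma$ and $-\Sigma$ meet $(0,\infty)$. So $\xi_q(x)$ and $\xi_{\tilde q}(x)$ are positive for large $x$. Suppose that for some $p\neq0$, either $p$ or $\tilde p$ is supported in $(-\infty,0]$. Then (14) forces $\xi_p(x)=\xi_{\tilde p}(x)\le0$ for all large regular $x$, which proves the proposition.

Suppose there is no such $p$. The subspaces of $X$ and of $X^\dagger$ that vanish on $(0,x)$ decrease to $\{0\}$ as $x\to\infty$. Being finite-dimensional, they are trivial for large $x$. Fix such a regular $x$, and put $z_0=(x,1)$. Then
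$$\xi_p(x)>0\quad\text{and}\quad\xi_{\tilde p}(x)>0\qquad\text{for every nonzero }p\in X.$$
We derive a contradiction with Lemma 4 in each of two cases.

**Case 1: $\xi_p(x)\ne\xi_q(x)$ for some $p$.** By (12), (13) and Lemmas 5 and 7, there is a set of positive measure, arbitrarily near $z_0$, on which $\nu_P,\nu_Q,\nu_{\tilde P},\nu_{\tilde Q}$ are arbitrarily close to the positive numbers $\xi_p,\xi_q,\xi_{\tilde p},\xi_{\tilde q}$.

On this set $\nu_P\ne\nu_Q$. Since
$$V=PQ\,(P_s/P-Q_s/Q,\;P_a/P-Q_a/Q),$$
(6) shows that $V$ is nondegenerate and that $h_V=h_P+h_Q$ almost everywhere on the set.

Gradients of $W^{1,1}_{\rm loc}$ functions agree almost everywhere on a set where the functions agree. So $\mu=\nu_P-\nu_Q$ there, and the four numbers in Lemma 4 are $\nu_Q,\nu_{\tilde Q},\nu_P,\nu_{\tilde P}$. This contradicts Lemma 4.

**Case 2: $\xi_p(x)=\xi_q(x)$ for every nonzero $p\in X$.** Fix $p$ independent of $q$, and put $\kappa=\kappa_q(z_0)$. By (12) and Cauchy's estimates, $h_V\le2\kappa_q$. It suffices to prove
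$$h_V(z_0)=2\kappa.\tag{15}$$
Indeed, Lemma 5 then gives a set of positive measure near $z_0$ on which $\nu_Q,\nu_{\tilde Q},\mu$ are arbitrarily close to $\xi_q,\xi_{\tilde q},0$. This contradicts Lemma 4.

Suppose (15) fails, so that $h_V(z_0)<2\kappa-6\delta$ for some $\delta>0$. Take $B=B(z_0,\varepsilon)$ so small that $\kappa_q<\kappa+\delta$ on $\bar B$, and $v_V\le2\kappa-6\delta$ on $B$ for large $n$.

For $z,z'\in B$,
$$\min_{[z,z']}v_Q\ \ge\ \kappa-\Bigl(|v_Q(z)-\kappa|+\int_{[z,z']}|\nabla v_Q|\Bigr).$$
As in the usual proof of Poincaré's inequality on a ball, the mean of the bracket over $B\times B$ is at most
$$\frac1{|B|}\int_B|v_Q-\kappa|+\frac{C\varepsilon}{|B|}\int_B|\nabla v_Q| .$$
By Lemma 5, this is less than $\delta/2$ if we first take $\varepsilon$ small and then $n$ large.

Hence there are points $z_n\in B$ and sets $B_n\subset B$ with $|B_n|\ge|B|/2$ such that $v_Q\ge\kappa-\delta$ on $[z,z_n]$ for every $z\in B_n$. Put $\lambda_n=(P/Q)(z_n)$. The $(s,a)$-gradient of $P/Q$ is $V/Q^2$. Integrating it along these segments gives, on $B_n$,
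$$|P/Q-\lambda_n|\le CRe^{-4\delta R^2},\qquad\text{so}\qquad|P-\lambda_nQ|\le CRe^{R^2(\kappa-3\delta)}.$$

Let $\varphi_n=(p-\lambda_nq)/\|p-\lambda_nq\|_2$. The denominators are at least $\operatorname{dist}(p,\mathbb Cq)>0$. For large $n$, the sequence $H=F^\sigma_{\varphi_n}(Rs,Ra)$ therefore has $v_H\le\kappa-2\delta$ on $B_n$. By (12), it has $v_H\le\kappa+\delta$ on $B$. The sub-mean value inequality gives $h_H(z_0)\le\kappa-\delta/2$.

But a subsequence of $\varphi_n$ converges to a unit vector of $X$, and in Case 2 the supports of all nonzero elements of $X$ are at the same distance from $x$. Lemma 7 then gives $h_H(z_0)=\kappa$. This contradiction proves (15). ∎

## 7. Regularity, and the end of the proof of Theorem 1

**Proposition 9.** The functions $f$ and $g$ are real-analytic.

*Proof.* For $\varphi\in L^2$ put
$$G_\varphi(x)=\int\xi\varphi(\xi)e^{-(\xi-x)^2/2}d\xi=e^{-x^2/2}\,\partial_sU^0_\varphi(x,1).$$
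This is $O(1+|x|)$. We claim that for each $q\in X$ there is a $\delta>0$ such that
$$|G_q(x)|+|G_{\tilde q}(x)|=O(e^{-\delta x^2})\qquad(x\to+\infty).\tag{16}$$

Suppose not. Choose $R=R_n\to\infty$ such that $R^{-2}\log|G(R)|\to0$, where $G$ is one of $G_q$ and $G_{\tilde q}$.

This time we do not dilate. We use the constant sequences $Q=F^\sigma_q$ and $\tilde Q=F^0_{\tilde q}$. They are tame, and
$$h_Q,\ h_{\tilde Q}\le\frac{(\operatorname{Re}\zeta)^2}{2\operatorname{Re}(a^2)}.\tag{17}$$
At least one of $h_Q,h_{\tilde Q}$ equals $1/2$ at $z_0=(1,1)$. Otherwise Hartogs' lemma, Cauchy's estimates and (1) would contradict the choice of $R$.

Let $p$ be given by Proposition 8, and let $c$ be the common maximum of the two supports. Put $P=F^\sigma_p$ and $\tilde P=F^0_{\tilde p}$. Each $H\in\{P,\tilde P,P_s,\tilde P_s\}$ has the form
$$H(s,a)=\int_{-\infty}^ce^{s\xi}\beta_a(\xi)\,d\xi,$$
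with $\|\beta_a\|_1$ locally bounded in $a$ and $c\in\operatorname{supp}\beta_1$.

On $\Omega_+=\Omega\cap\{\operatorname{Re}\zeta>0\}$ we therefore have
$$R^{-1}\log|H(R\zeta,a)|\le c\operatorname{Re}\zeta+o(1).$$
Note that the normalisation here is $R^{-1}$. Apply Lemma 6 to $e^{-cw}H(w,1)$. Together with Hartogs' lemma, it shows that any subharmonic limit of the left side equals $c$ at $z_0$. By the maximum principle, the limit is $c\operatorname{Re}\zeta$ throughout $\Omega_+$.

Convergence of gradients now gives $H_s/H\to c$ and $H_a/H=o(R)$ almost everywhere on $\Omega_+$. By (3), $E=\tilde Q/Q$ equals $\tilde P/P$. With $k=E_s/E$, we conclude that almost everywhere on $\Omega_+$,
$$\log|E|=o(R),\qquad k\to0,\qquad k_s\to0,\qquad E_a/E=o(R).\tag{18}$$

In particular $h_Q=h_{\tilde Q}$ on $\Omega_+$, and both attain the bound (17) at $z_0$. By Lemma 5, there is a set of positive measure near $z_0$ on which $\nu_Q=\nu_{\tilde Q}$ is close to $1$. On this set, the left side of (10) is negligible by (9). The right side is $\sigma R\nu_Q+o(R)$ by (6) and (18). This contradiction proves (16).

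As $q$ runs through $X$, the function $\tilde q$ runs through $X^\dagger$. Also $G_{\varphi^\dagger}(x)=-\overline{G_\varphi(-x)}$. Hence $G_{\hat f}$ has Gaussian decay at both $+\infty$ and $-\infty$.

Up to a constant, $G_{\hat f}$ is the Fourier transform of the distribution $f'(t)e^{-t^2/2}$. That distribution is therefore an entire function, so $f$ is real-analytic. The same applies to $g$. ∎

**Proof of Theorem 1.** Fix $b$, and let $\chi$ be a smooth compactly supported function equal to $1$ near $b$. By Proposition 9, $\chi f$ is a Schwartz function. Since $\psi$ has Gaussian decay, $(1-\chi)f$ contributes $O(a^K)$ to $Wf(b,a)$ as $a\to0$, for every $K$.

From $m(\xi)=\sigma\xi+\sigma^2\xi^2/2+O(\xi^3)$ we get
$$Wf(b,a)=-2\pi i\sigma a\Bigl(f'(b)-\frac{i\sigma a}2f''(b)+O(a^2)\Bigr).$$
Therefore
$$\frac{|Wf(b,a)|^2}{(2\pi\sigma a)^2}=|f'(b)|^2+\sigma a\operatorname{Im}\bigl(f''(b)\overline{f'(b)}\bigr)+O(a^2).$$
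Comparing with the expansion for $g$ gives
$$|f'|^2=|g'|^2,\qquad \operatorname{Im}(f''\overline{f'})=\operatorname{Im}(g''\overline{g'}).$$
Differentiating the first identity shows that the real parts agree too. So $f''/f'=g''/g'$ on an interval where $f'\ne0$.

Thus $f'=\lambda g'$ on that interval, and by analyticity on all of $\mathbb R$. Since $f-\lambda g$ is constant and lies in $L^2$, it is zero. This contradicts the assumed independence of $f$ and $g$, and proves Theorem 1. ∎

## 8. Continuity of reconstruction

**Corollary 10.** Let $f_n,f\in L^2(\mathbb R)$.

1. If $|Wf_n|\to|Wf|$ in $L^2(db\,da/a)$, then $\min_{|\lambda|=1}\|f_n-\lambda f\|_2\to0$.
2. If $f_n,f$ are real and $\sum_{j\in\mathbb Z}\bigl\||Wf_n(\cdot,2^j)|-|Wf(\cdot,2^j)|\bigr\|_2^2\to0$, then $\min_\pm\|f_n\pm f\|_2\to0$.

*Proof.* Both $\int_0^\infty m(a\xi)^2\,da/a$ and $\sum_jm(2^j\xi)^2$ are bounded above and away from zero for $\xi\ne0$. So in either setting, $\|Wf\|$ is an equivalent Hilbert norm on $L^2$.

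Hence $(f_n)$ is bounded, and every subsequence has a further subsequence converging weakly to some $g$. Along it, $Wf_n\to Wg$ pointwise, so $|Wg|=|Wf|$ at the relevant scales. By Theorem 1 or Theorem 2, $g=\lambda f$ with $|\lambda|=1$, and $\lambda=\pm1$ in the real case. Finally $\|Wf_n\|\to\|Wg\|$, so the convergence is strong. ∎

## References

1. R. Alaifari, F. Bartolucci, M. Wellershoff, *Phase retrieval of bandlimited functions for the wavelet transform*, arXiv:2009.05029.
2. R. Alaifari, F. Bartolucci, M. Wellershoff, *Unique wavelet sign retrieval from samples without bandlimiting*, arXiv:2302.08129.
3. R. Alaifari, I. Daubechies, P. Grohs, G. Thakur, *Reconstructing real-valued functions from unsigned coefficients with respect to wavelet and other frames*, arXiv:1601.07579.
4. R. Balan, B. G. Bodmann, P. G. Casazza, D. Edidin, *Painless reconstruction from magnitudes of frame coefficients*, J. Fourier Anal. Appl. 15 (2009).
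5. H. Führ, *Phase retrieval for wavelet transforms in arbitrary dimensions*, arXiv:2612.03844.
6. L. Hörmander, *Notions of Convexity*, Birkhäuser, 1994.
7. B. Liu, M. Ning, L. Wu, Q. Zhang, *Phase retrieval of bandlimited signals using a Morlet wavelet and an admissible companion*, arXiv:2610.39145.
8. S. Mallat, I. Waldspurger, *Phase retrieval for the Cauchy wavelet transform*, arXiv:1404.1183.
9. M. Rathmair, *Stable STFT phase retrieval and Poincaré inequalities*, arXiv:2407.00398.
10. I. Waldspurger, *Phase retrieval for wavelet transforms*, IEEE Trans. Inform. Theory 63 (2017), 2993–3009.
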